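# The orders of hyponormality of the powers of commuting subnormal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a commuting $d$-tuple $T$ of subnormal operators, $d\ge2$, let $\kappa_T(h)$ be the largest $k$ such that $(T_1^{h_1},\dots,T_d^{h_d})$ is jointly $k$-hyponormal. We determine exactly which functions $\kappa_T$ occur. If $T$ is not jointly subnormal, the only restrictions are an elementary divisibility inequality and an exponential growth bound. Every such function of subexponential growth is realized by a single $d$-variable weighted shift. In particular, for each $k$, the set of $k$-hyponormal powers of a 2-variable weighted shift with subnormal components can be any subset of $\mathbb N^2$.

## 1. Introduction

Throughout, $d\ge2$, $\mathbb N=\{1,2,\dots\}$ and $\mathbb Z_+=\mathbb N\cup\{0\}$. For multi-indices we write $|h|=\sum h_i$, $\|h\|=\max h_i$, $ah=(a_1h_1,\dots,a_dh_d)$ and $\mathbf 1=(1,\dots,1)$.

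Let $\mathfrak H_0$ be the class of commuting $d$-tuples of bounded subnormal operators. A tuple is *subnormal* if it has a commuting normal extension. A commuting tuple $T$ is *$k$-hyponormal* [4] if the operator matrix $([T^{*\beta},T^\alpha])_{1\le|\alpha|,|\beta|\le k}$ is positive. By a Schur complement, this is equivalent to
$$\sum_{|\alpha|,|\beta|\le k}\langle T^\alpha x_\beta,T^\beta x_\alpha\rangle\ge0\quad\text{for all vectors }(x_\alpha).\tag{1}$$
Every tuple is 0-hyponormal, and *hyponormal* means 1-hyponormal. Put $T^{[h]}=(T_1^{h_1},\dots,T_d^{h_d})$ and define the *profile* of $T$ by
$$\kappa_T(h)=\sup\{k:\ T^{[h]}\text{ is }k\text{-hyponormal}\},\qquad h\in\mathbb N^d.$$

### Previous results

The best results known to us concern particular families of 2-variable weighted shifts.

* Curto, Lee and Yoon [5] showed that, in $\mathfrak H_0$, hyponormality of $T$ neither implies nor is implied by hyponormality of $T^{[(2,1)]}$. They gave further examples in [8], including a hyponormal shift whose $(2,3)$ power is not hyponormal.
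* Curto and Yoon [10, Theorem 4.8] constructed, for each $k$, a shift $W\in\mathfrak H_0$ that is not $k$-hyponormal although $W^{[(h,\ell)]}$ is $k$-hyponormal for all $h\ge2$, $\ell\ge1$. They also asked whether $k$-hyponormality passes to powers [10, Problem 1.2].
* It was asked in [5] whether subnormality of $T^{[(2,1)]}$ and $T^{[(1,2)]}$ forces subnormality of $T\in\mathfrak H_0$. Subnormality of one power is known to suffice for shifts with tensor core [6], with diagonal core [7], or with a subnormal corner [11].

### New results

**Theorem A.** *A function $\kappa:\mathbb N^d\to\mathbb Z_+\cup\{\infty\}$ is the profile of some $T\in\mathfrak H_0$ if and only if either $\kappa\equiv\infty$, or $\kappa$ is finite and satisfies*

* **(D)** $\kappa(ah)\ge\lfloor\kappa(h)/\|a\|\rfloor$ *for all* $a,h\in\mathbb N^d$;
* **(G)** *there is $C>1$ such that* $\kappa(h)\le C^{\|h\|}$ *for all* $h\in\mathbb N^d$.

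*The case $\kappa_T\equiv\infty$ occurs exactly when $T$ is subnormal. Every profile is realized by a countable direct sum of $d$-variable weighted shifts.*

Write $h'=(h_2,\dots,h_d)$.

**Theorem B.** *Let $\kappa:\mathbb N^d\to\mathbb Z_+$ satisfy (D). Suppose that for every $\varepsilon>0$ there is $C\ge1$ with*
$$\kappa(h)\le e^{\varepsilon h_1}C^{\|h'\|}\qquad(h\in\mathbb N^d).\tag{2}$$
*Then $\kappa$ is the profile of a single $d$-variable weighted shift in $\mathfrak H_0$. The growth hypothesis holds whenever $\log(1+\kappa(h))=o(\|h\|)$, and in particular whenever $\kappa$ is bounded.*

**Corollary C.** *Let $k\ge1$.*

1. *For every set $S\subseteq\mathbb N^d$ there is a weighted shift $W\in\mathfrak H_0$ such that $W^{[h]}$ is $k$-hyponormal if and only if $h\in S$.*
2. *There is a weighted shift $W\in\mathfrak H_0$ that is not even hyponormal, although $W^{[h]}$ is $k^{\|h\|}$-hyponormal for every $h\ne\mathbf 1$.*
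3. *If $T$ is $k$-hyponormal, then $T^{[h]}$ is $\lfloor k/\|h\|\rfloor$-hyponormal. One weighted shift in $\mathfrak H_0$ shows that this is best possible for all $h$ simultaneously.*
4. *If $T\in\mathfrak H_0$ and $\sup_h\kappa_T(h)^{1/\|h\|}=\infty$, then $T$ is subnormal. In particular, $T$ is subnormal as soon as one $T^{[h]}$ is.*

Parts 1 and 2 each strengthen the Curto–Yoon theorem, and part 4 shows that the exponential rate in part 2 is optimal. Part 3 gives the sharp answer to [10, Problem 1.2].

The last sentence of part 4 answers the question from [5]. That special case can also be derived from determinacy of the Hausdorff moment problem. The substance of part 4 is that finite orders suffice.

Theorem A is a complete classification in $\mathfrak H_0$. We do not decide whether the profiles of exponential growth not covered by Theorem B can be realized without direct sums.

The use of functionals positive on cones of polynomials to produce weighted shifts goes back to [9, 12]. Signed representing measures in one variable are studied in [2].

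### Classical facts used

* **Athavale's criterion** [1, Theorem 4.1]. A commuting tuple of contractions is subnormal if and only if $\sum_{0\le\alpha\le\beta}(-1)^{|\alpha|}\binom\beta\alpha T^{*\alpha}T^\alpha\ge0$ for all $\beta\in\mathbb Z_+^d$.
* **Berger–Gellar–Wallen** [3]. If $\gamma_n>0$ are the moments of a positive measure on $[0,R]$, then the unilateral shift with weights $\sqrt{\gamma_{n+1}/\gamma_n}$ is subnormal, with norm at most $\sqrt R$.
* **Markov–Lukács** [13, §1.21]. A polynomial $A\ge0$ on $[0,1]$ is a sum of terms $y^e(1-y)^{e'}p(y)^2$, with $e,e'\in\{0,1\}$, each of degree at most $\deg A$.
* **Polynomial inequalities.** If $p$ is real of degree at most $N$ and $J$ is a compact interval, then
$$\max_J|p'|\le\frac{2N^2}{|J|}\max_J|p|,\qquad \max_Jp^2\le\frac{(N+1)^2}{|J|}\int_Jp^2.\tag{3}$$
The first is Markov's inequality. The second follows from the Legendre expansion and Cauchy–Schwarz.

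## 2. Moments

Let $s=(s_1,\dots,s_d)$ and $s^{[h]}=(s_1^{h_1},\dots,s_d^{h_d})$. Define
$$V(h,k)=\{p(s^{[h]}):\ p\text{ a real polynomial of total degree at most }k\}.$$
For a commuting tuple $T$ and a vector $x$, define a linear functional on $\mathbb R[s]$ by $L_x(s^\alpha)=\|T^\alpha x\|^2$. If $T^{[h]}$ is $k$-hyponormal, then
$$L_x(s^uQ^2)\ge0\qquad(u\in\mathbb Z_+^d,\ Q\in V(h,k)).\tag{4}$$
Indeed, for $Q=\sum p_\beta s^{h\beta}$, apply (1) to $T^{[h]}$ with $x_\beta=p_\beta T^{h\beta+u}x$.

Let $\sigma$ be a finite, compactly supported signed measure on $[0,\infty)^d$. Call it *separately positive* if, for every $u\in\mathbb Z_+^d$, all $d$ one-dimensional marginals of $s^u\sigma$ are nonzero positive measures. Then $\gamma_u=\int s^u\,d\sigma>0$. Define the weighted shift $W_\sigma=(W_1,\dots,W_d)$ on the standard basis $(\xi_u)$ of $\ell^2(\mathbb Z_+^d)$ by
$$W_i\xi_u=\sqrt{\gamma_{u+e_i}/\gamma_u}\;\xi_{u+e_i},$$
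where $e_i$ is the $i$-th unit multi-index. The following is a variant of [4, Theorem 2.4].

**Lemma 1.** *If $\sigma$ is separately positive, then $W_\sigma\in\mathfrak H_0$. Moreover, $W_\sigma^{[h]}$ is $k$-hyponormal if and only if $\int s^uQ^2\,d\sigma\ge0$ for all $u\in\mathbb Z_+^d$ and $Q\in V(h,k)$.*

*Proof.* Put $f_u=\sqrt{\gamma_u}\,\xi_u$. Then $W_if_u=f_{u+e_i}$, so the $W_i$ commute. The operator $W_i$ is the direct sum, over $u$ with $u_i=0$, of the unilateral shifts with moments $(\gamma_{u+ne_i})_n$. These are moments of positive measures on a common compact interval. Hence $W_i$ is bounded and subnormal.

Necessity of the integral condition is (4) with $x=f_0$. For sufficiency, take finite sums $x_\beta=\sum_vc_{\beta,v}f_v$, and set $c_{\beta,v}=0$ for $v\notin\mathbb Z_+^d$. The sum (1) for $W_\sigma^{[h]}$ equals
$$\sum_{u\in\mathbb Z^d}\ \sum_{|\alpha|,|\beta|\le k}c_{\beta,u+h\beta}\,\overline{c_{\alpha,u+h\alpha}}\;\gamma_{u+h\alpha+h\beta}.$$
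Fix $u$, and let $a\in\mathbb Z_+^d$ be the least multi-index with $u+ha\ge0$. Only $\alpha,\beta\ge a$ contribute, so the inner sum is
$$\int s^{u+2ha}\Big|\sum_{\beta\ge a,\ |\beta|\le k}c_{\beta,u+h\beta}\,s^{h(\beta-a)}\Big|^2d\sigma.$$
This is nonnegative, by the hypothesis applied to real and imaginary parts. ∎

**Example.** Let $\sigma=96(\delta_{(3,1)}+\delta_{(2,2)}+\delta_{(1,3)})-\delta_{(1,1)}$. It is separately positive, and $\int(s_1+s_2-4)^2d\sigma=-4$. So $W_\sigma$ is not hyponormal.

Put $A_n=(2^n-1)/(3^n-1)$. Then $A_1=1/2$ and $A_n\le3/8$ for $n\ge2$. Every $Q\in V(h,1)$ satisfies
$$(1-A_{h_1}-A_{h_2})Q(1,1)=Q(2,2)-A_{h_1}Q(3,1)-A_{h_2}Q(1,3).$$
For $h\ne\mathbf 1$, Cauchy–Schwarz gives $Q(1,1)^2\le96\,(Q(3,1)^2+Q(2,2)^2+Q(1,3)^2)$. Hence all other powers of $W_\sigma$ are hyponormal. Section 4 generalizes this example.

## 3. Superexponential growth forces subnormality

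**Proposition 2.** *If $T\in\mathfrak H_0$ and $\sup_h\kappa_T(h)^{1/\|h\|}=\infty$, then $T$ is subnormal.*

*Proof.* Multiplying the $T_i$ by nonzero scalars does not change the profile, so assume that they are contractions. Fix a unit vector $x$ and put $L=L_x$. By Athavale's criterion, we must show that
$$L\Big(\prod_i(1-s_i)^{\beta_i}\Big)\ge0\qquad(\beta\in\mathbb Z_+^d).\tag{5}$$

Let $\|F\|_1$ be the sum of the absolute values of the coefficients of a polynomial $F$. Let $\|\cdot\|_\infty$ be the supremum norm on $[0,1]$. Since $T_i$ is a subnormal contraction, $(L(s^us_i^n))_n$ is the moment sequence of a positive measure on $[0,1]$ of mass at most 1. Therefore, for every one-variable polynomial $f$,
$$|L(F\cdot f(s_i))|\le\|F\|_1\|f\|_\infty.\tag{6}$$

**Step 1: positivity on products.** Suppose $T^{[h]}$ is $K$-hyponormal, and put $y_i=s_i^{h_i}$. We claim that
$$L\Big(s^u\prod_iA_i(y_i)\Big)\ge0\quad\text{if each }A_i\ge0\text{ on }[0,1]\text{ and }\sum_i\deg A_i\le K.\tag{7}$$
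By Markov–Lukács, it suffices to prove that
$$L\Big(s^up(y)^2\prod_{i\in I}(1-y_i)\Big)\ge0$$
for all $u$, all $I\subseteq\{1,\dots,d\}$, and all real $p$ with $\deg p\le K-|I|$.

We induct on $|I|$. The case $I=\emptyset$ is (4). Assume the statement for $I$, and let $j\notin I$ and $\deg p\le K-|I|-1$. The sequence
$$a_n=L\Big(s^uy_j^np(y)^2\prod_{i\in I}(1-y_i)\Big)$$
is bounded by (6). It is convex, by the induction hypothesis applied to $(1-y_j)p$. A bounded convex sequence is nonincreasing. Thus $a_0-a_1\ge0$, which is the statement for $I\cup\{j\}$.

**Step 2: approximate roots.** For $l,N\ge1$ let
$$S_{l,N}(y)=\sum_{j=0}^N\binom{1/l}{j}(y-1)^j.$$
In the binomial series of $y^{1/l}$, the coefficients of $(1-y)^j$ for $j\ge1$ are nonpositive and sum to $-1$. Also $S_{l,N}(0)=\prod_{j=1}^N(1-\frac1{lj})\le N^{-1/l}$. Hence, on $[0,1]$,
$$0\le S_{l,N}\le1,\qquad 0\le S_{l,N}(y)-y^{1/l}\le N^{-1/l}(1-y)^N.\tag{8}$$

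Fix integers $E\ge1$ and $q\ge2$. Choose $h$ with $\kappa_T(h)\ge(9d^2E^3q^3)^{\|h\|}$, and put $n=q^{\|h\|}$. Then (7) holds with $K=9d^2E^3n^3$.

Put $S_i=S_{h_i,n}(y_i)$. Then $|S_i-s_i|\le1/q$ on $[0,1]$, and $\|S_i\|_1\le1+2^n\le e^n$.

**Step 3: replacing $s_i$ by $S_i$.** We claim that
$$\Big|L(s^\alpha)-L\Big(\prod_iS_i^{\alpha_i}\Big)\Big|\le\frac{5dE}q\qquad(\alpha\in\{0,\dots,E\}^d).\tag{9}$$
Fix $i$ with $a:=\alpha_i\ge1$, and let $F=\prod_{j<i}S_j^{\alpha_j}\prod_{j>i}s_j^{\alpha_j}$. By telescoping, it suffices to show that $|L(F(s_i^a-S_i^a))|\le5E/q$.

Write $t=s_i$ and $y=t^{h_i}$. Let $A\ge0$ on $[0,1]$ have degree at most $8d^2E^3n^3$, and let $b\in\mathbb Z_+$. Then
$$0\le L(Ft^bA(y))\le\max_{0\le t\le1}t^bA(t^{h_i}).\tag{10}$$
The lower bound is (7). For the upper bound, replace the factors $S_j^{\alpha_j}$ of $F$ by 1, one at a time. By (7) this cannot decrease the value. Then apply (6).

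For a real polynomial $A$ of arbitrary sign with the same degree bound, apply (10) to $\|A\|_\infty\pm A$ and to $1$. This gives
$$|L(FA(y))|\le\|A\|_\infty.\tag{11}$$

Now put
$$v=2dEn,\qquad w=vn,\qquad\chi=(1-(1-y)^w)^v,\qquad\widetilde S=S_{h_i,vw}(y).$$
For $0\le t\le1$ we have $0\le\chi\le1$ and
$$t^a(1-\chi)\le1/q,\qquad\chi\,|t^a-\widetilde S^a|\le Ee^{-v}.\tag{12}$$
The first inequality is clear for $t\le1/q$. For $t\ge1/q$ we have $y\ge1/n$, so $1-\chi\le v(1-y)^w\le ve^{-v}\le1/v\le1/q$. For the second inequality, $\chi\le(wy)^v$ and (8) give the bound $E(wy\,e^{-wy})^v\le Ee^{-v}$.

Decompose
$$t^a-S_i^a=t^a(1-\chi)+\chi\,(t^a-\widetilde S^a)+(\chi\widetilde S^a-S_i^a).$$
Multiply by $F$ and apply $L$. The three contributions are bounded in absolute value as follows.

* The first is at most $1/q$, by (10) and (12).
* The second is at most $e^{dEn}Ee^{-v}\le E/q$, by (6) and (12).
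* The third is at most $(2E+1)/q$, by (11). Indeed, $\chi\widetilde S^a-S_i^a$ is a polynomial in $y$ of degree at most $(E+1)vw\le8d^2E^3n^3$. Its supremum norm is at most $(2E+1)/q$, by the decomposition, (12), and $|t^a-S_i^a|\le E/q$.

The total is at most $5E/q$, which proves (9).

**Step 4: conclusion.** Let $\beta\in\{0,\dots,E\}^d$. By (7), $L(\prod_i(1-S_i)^{\beta_i})\ge0$. Expanding and using (9), we get
$$L\Big(\prod_i(1-s_i)^{\beta_i}\Big)\ge-2^{dE}\cdot\frac{5dE}q.$$
The left side does not depend on $q$ or $h$. Letting $q\to\infty$ proves (5). ∎

## 4. Making one power fail

The next proposition makes one power fail at a prescribed order while keeping all the lower bounds given by $\kappa$. Negative exponents in the first variable are included for the proof of Theorem B.

**Proposition 3.** *Let $\kappa:\mathbb N^d\to\mathbb Z_+$ satisfy (D), and satisfy (2) for some $\varepsilon>0$ and $C\ge1$. Let $g\in\mathbb N^d$ and $\Lambda=e^{20\varepsilon}$. There exist $R\ge2$, a finite signed measure $\sigma$ on $[\Lambda^{-1},\Lambda]\times[1,R]^{d-1}$, and $P\in V(g,\kappa(g)+1)$ such that, for all $u\in\mathbb Z\times\mathbb Z_+^{d-1}$:*

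1. *all one-dimensional marginals of $s^u\sigma$ are nonzero positive measures;*
2. *$\int s^uQ^2\,d\sigma\ge0$ for all $h\in\mathbb N^d$ and $Q\in V(h,\kappa(h))$;*
3. *$\int P^2\,d\sigma<0$.*

### 4.1. Two estimates for Laurent polynomials

**Lemma 4.** *Let $r(x)=\sum_{j=-n}^nr_jx^j$ be real, with $n\ge1$, and let $X\ge16n^2$. Let $J=[X^{-1},X]$. We also allow $J=[1,X]$ if $r$ has no negative powers, and $J=[X^{-1},1]$ if $r$ has no positive powers. Then, for $1\le\beta\le X$ and $y\in[\beta^{-1},\beta]$,*
$$|r(y)-r_0|\le16n^2\beta X^{-1}\max_J|r|.$$

*Proof.* Write $r(x)=r_0+p_+(x)+p_-(1/x)$, where the $p_\pm$ are polynomials vanishing at 0. Put $A_\pm=\max_{[0,X]}|p_\pm|$, $Z=\max_J|r|$ and $\theta=2n^2/X\le1/8$. Markov's inequality gives $|p_\pm(y)|\le\theta yA_\pm$ on $[0,X]$.

If $p_+\ne0$, then $J\supseteq[1,X]$. On that interval,
$$p_+(x)=r(x)-r(1)+p_+(1)+p_-(1)-p_-(1/x).$$
Together with the bound on $[0,1]$, this gives $A_+\le2Z+\theta(A_++2A_-)$. That inequality is trivial if $p_+=0$. Symmetrically, $A_-\le2Z+\theta(A_-+2A_+)$.

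Adding the two inequalities gives $A_++A_-\le8Z$. Finally, $|r(y)-r_0|\le\theta\beta(A_++A_-)$. ∎

Next, let $J$ be one of $[\Lambda^{-1},\Lambda]$, $[1,\Lambda]$, $[\Lambda^{-1},1]$. Let $f$ be a real Laurent polynomial with exponents in $[-N,N]$, where $N\ge1$. Then
$$\max_Jf^2\le C_\Lambda N^3\int_Jf^2,\tag{13}$$
with $C_\Lambda$ depending only on $\Lambda$. To see this, apply the second inequality in (3) to $t^Nf(t)$ on a subinterval of length $|J|/N$ containing a given point. On that subinterval, $t^N$ varies by a factor of at most $e^{\Lambda^2}$.

### 4.2. A hypersurface

Put $m=\kappa(g)+1$. Choose $0<c_1<\dots<c_m$ with $1+c_m\le\min(2,e^\varepsilon)$, and set
$$F_j(s)=\sum_is_i^{g_i}-d-c_j,\qquad P=\prod_{j=1}^mF_j,\qquad\Gamma=\{s\in[1,\infty)^d:P(s)=0\}.$$
Then $P\in V(g,m)$, $P(\mathbf 1)\ne0$, and $\Gamma$ is a compact subset of $[1,1+c_m]^d$.

Let $z_i(t)$ be the point with $i$-th coordinate $t$ and all other coordinates 1. With $b_i=(1+c_1)^{1/g_i}$ we have $z_i(b_i)\in\Gamma$.

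**Lemma 5.** *Let $Q\in V(h,\kappa(h))$. If $Q$ vanishes on $\Gamma$ and $Q(z_2(t))$ has degree at most $mg_2$, then $Q(\mathbf 1)=0$.*

*Proof.* Write $F_j=s_1^{g_1}+G$, where $G\in\mathbb C[s_2,\dots,s_d]$ is nonconstant. The polynomial $G$ is squarefree, because $G-\sum_{i\ge2}g_i^{-1}s_i\partial_iG$ is a nonzero constant. By Eisenstein's criterion, $F_j$ is irreducible over $\mathbb C$.

Suppose $F_j$ did not divide $Q$. Then the ideal $(F_j,Q)$ would contain a nonzero polynomial in $s_2,\dots,s_d$. That polynomial would vanish on the projection of $\Gamma\cap\{F_j=0\}$ to $\mathbb R^{d-1}$, which has nonempty interior. This is impossible. The $F_j$ are pairwise nonproportional, so $P$ divides $Q$.

A polynomial belongs to $\mathbb C[s^{[h]}]$ exactly when it is invariant under each substitution $s_i\mapsto\zeta_is_i$, where $\zeta_i$ is a primitive $h_i$-th root of unity. There are two cases.

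*Some $h_i$ does not divide $g_i$.* The $i$-th substitution sends $F_1$ to another irreducible divisor of $Q$, namely $\widetilde F=F_1+(\zeta_i^{g_i}-1)s_i^{g_i}$. Since $d\ge2$ and $\zeta_i^{g_i}\ne1$, it is not proportional to any $F_j$. So $P\widetilde F$ divides $Q$. Hence $Q(z_2(t))$ is divisible by a polynomial of degree $(m+1)g_2$, and must be zero. In particular $Q(\mathbf 1)=0$.

*We have $g=ah$ with $a\in\mathbb N^d$.* Then $P$ is a polynomial of degree $m\|a\|$ in $s^{[h]}$. By invariance, $Q/P$ is also a polynomial in $s^{[h]}$. If $Q\ne0$, this forces $\kappa(h)\ge m\|a\|$. Then (D) gives $\kappa(g)\ge m$, a contradiction. So $Q=0$. ∎

### 4.3. Proof of Proposition 3

We use the following positive measures.

* $\mu$ is a finite measure with support $\Gamma$ and with mass at least 1 at each $z_i(b_i)$.
* $\nu$ is length measure on $\{z_1(t):\Lambda^{-1}\le t\le\Lambda\}$, plus a unit mass at $z_1(1/b_1)$.
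* For $i\ge2$, $\lambda_{i,R}$ is the uniform probability measure on $\{z_i(t):1\le t\le R\}$. We put $\tau_R=\sum_{i=2}^dR^{-2mg_i-1}\lambda_{i,R}$.

Fix $\eta>0$ with $\eta\int P^2d\nu<P(\mathbf 1)^2/2$, and define
$$\sigma_+=M(\mu+\tau_R)+\eta\nu,\qquad\sigma=\sigma_+-\delta_{\mathbf 1}.$$
Here $M\ge\max(2,4/\eta)$ and $R\ge2$. We will choose first a threshold $B$, then $M$, and then $R$.

**Property 1.** The only negative mass of $s^u\sigma$ is a unit mass at $\mathbf 1$. In the first marginal it is outweighed by the atom at $z_2(b_2)$, which has mass at least $M$. In the other marginals it is outweighed by the atoms at $z_1(b_1^{\pm1})$. Their total mass is at least $Mb_1^{u_1}+\eta b_1^{-u_1}\ge2\sqrt{M\eta}\ge4$.

**Property 2.** On the support of $\sigma_+$ we have $s_2,\dots,s_d\ge1$. So it suffices to prove
$$Q(\mathbf 1)^2\le\int s_1^vQ^2\,d\sigma_+\qquad(v\in\mathbb Z,\ Q\in V(h,\kappa(h))).\tag{14}$$
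Put $D=2m\|g\|+1$ and $K=\kappa(h)$. We treat three ranges of $h$.

*Range I: $h_1\ge B\|h'\|$. Choice of $B$.*

Put $H=h_1$, so $H\ge B$. We require $B\ge\max(1,\varepsilon^{-1}\log C)$, so that (2) gives $K\le e^{2\varepsilon H}$. Put
$$n=K+1\le2e^{2\varepsilon H},\qquad X=\Lambda^H=e^{20\varepsilon H},\qquad\beta=b_1^H\le e^{\varepsilon H}.$$
Write $Q(z_1(t))=q(t^H)$ with $\deg q\le K$, and let
$$I=\int_{1/\Lambda}^\Lambda t^vq(t^H)^2\,dt.$$
Choose $a\in\mathbb Z$ such that $v_0=v+2aH\in[-H,H]$. Define
$$(r(x),J)=\begin{cases}(x^{-a}q(x),\ [\Lambda^{-1},\Lambda])&\text{if }0\le a\le K,\\ (xq(x),\ [1,\Lambda])&\text{if }a<0,\\ (x^{-K-1}q(x),\ [\Lambda^{-1},1])&\text{if }a>K.\end{cases}$$
In each case $r(1)=Q(\mathbf 1)$, and $r$ has exponents in $[-n,n]$. Moreover,
$$t^vq(t^H)^2=t^{v_0}\big(t^{-aH}q(t^H)\big)^2\ge X^{-1}r(t^H)^2\qquad(t\in J).$$
By (13), $\max_{t\in J}r(t^H)^2\le C_\Lambda(nH)^3XI$.

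Fix $B$ so large that every $H\ge B$ satisfies
$$e^{16\varepsilon H}\ge64,\qquad 2^{15}C_\Lambda H^3e^{-4\varepsilon H}\le\eta/8.$$
Then $X\ge16n^2$. Apply Lemma 4 on the interval $\{t^H:t\in J\}$. For $y\in[\beta^{-1},\beta]$ it gives
$$|r(y)-r_0|^2\le256\,C_\Lambda H^3n^7\beta^2X^{-1}I\le\eta I/8.$$

If $a<0$ or $a>K$, then $r_0=0$. So $Q(\mathbf 1)^2\le\eta I$, and (14) follows.

If $0\le a\le K$, then for both $y=\beta$ and $y=\beta^{-1}$,
$$Q(\mathbf 1)^2\le2r(y)^2+2(r(1)-r(y))^2\le2r(y)^2+\eta I.$$
The right side of (14) is at least
$$Mb_1^{v_0}r(\beta)^2+\eta b_1^{-v_0}r(\beta^{-1})^2+\eta I.$$
The first two coefficients have product $M\eta\ge4$, so one of them is at least 2. Thus (14) holds in Range I, for every permitted $M$ and $R$.

*Range II: $h_1<B\|h'\|$ and $\|h'\|<D$. Choice of $M$.*

There are finitely many such $h$. Fix one, and let $V=V(h,\kappa(h))$.

The polynomials $Q(z_1(t))$, $Q\in V$, have bounded degree. Hence there is a constant $c$ such that
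$$Q(\mathbf 1)^2\le c\int_JQ(z_1(t))^2\,dt\qquad(Q\in V)$$
for both $J=[b_1,\Lambda]$ and $J=[\Lambda^{-1},b_1^{-1}]$. On one of these intervals $t^v\ge b_1^{|v|}$. So the term $\eta\nu$ alone gives (14) when $\eta b_1^{|v|}\ge c$. This leaves finitely many $v$. Fix one of them.

Write $Q(z_2(t))=\sum_jq_jt^j$. By Lemma 5, the functional $Q\mapsto Q(\mathbf 1)$ vanishes on the null space of the positive semidefinite form
$$\Phi(Q)=\int s_1^vQ^2\,d\mu+\sum_{j>mg_2}q_j^2$$
on the finite-dimensional space $V$. Hence $Q(\mathbf 1)^2\le c'\Phi(Q)$ for some constant $c'$.

We have $s_1=1$ on the support of $\tau_R$. By equivalence of norms on polynomials of bounded degree, for every $R\ge2$,
$$\begin{aligned}\int s_1^vQ^2\,d\tau_R&\ge R^{-2mg_2-1}\int_{1/2}^1Q(z_2(Rt))^2\,dt\\&\ge c''\sum_jR^{2j-2mg_2-1}q_j^2\ \ge\ c''\sum_{j>mg_2}q_j^2.\end{aligned}$$
Neither $c'$ nor $c''>0$ depends on $R$. Thus (14) holds once $M\ge c'\max(1,1/c'')$.

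Fix one $M$ that works for all of the finitely many pairs $(h,v)$. It works for every $R\ge2$.

*Range III: $h_1<B\|h'\|$ and $\|h'\|\ge D$. Choice of $R$.*

Put $H=\|h'\|$, and pick $i\ge2$ with $h_i=H$. By (2), $K\le C_1^H$, where $C_1=Ce^{\varepsilon B}$. Write $Q(z_i(t))=q(t^H)$ with $\deg q\le K$.

Apply the first inequality in (3) to $q$ on $[1,R^H]$, and the second to $q(t^H)$ on $[1,R]$. Since $b_i\le2\le R$, we get
$$\begin{aligned}|Q(\mathbf 1)-Q(z_i(b_i))|&\le2^H\,\frac{2K^2}{R^H-1}\,(HK+1)\Big(\int Q^2d\lambda_{i,R}\Big)^{1/2}\\&\le\Big(\frac{16C_1^3}R\Big)^H\Big(\int Q^2d\lambda_{i,R}\Big)^{1/2}.\end{aligned}$$
If $R\ge2(16C_1^3)^2$, it follows that
$$Q(\mathbf 1)^2\le2Q(z_i(b_i))^2+R^{-H}\int Q^2d\lambda_{i,R}.$$
All points on the right have $s_1=1$. Also $M\ge2$ and $H\ge2mg_i+1$. So (14) holds, and property 2 is proved.

**Property 3.** The polynomial $P(z_i(t))$ has degree $mg_i$, so $\int P^2d\tau_R=O(1/R)$. Increase $R$ until $M\int P^2d\tau_R<P(\mathbf 1)^2/2$. Since $P=0$ on $\Gamma$,
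$$\int P^2d\sigma=M\int P^2d\tau_R+\eta\int P^2d\nu-P(\mathbf 1)^2<0.\qquad∎$$

By Lemma 1, the shift $W_\sigma$ obtained from Proposition 3 belongs to $\mathfrak H_0$ and satisfies
$$\kappa_{W_\sigma}(h)\ge\kappa(h)\ \text{ for all }h,\qquad\kappa_{W_\sigma}(g)=\kappa(g).\tag{15}$$

## 5. Proofs of the main results

### Proof of Theorem A

*Necessity.* Let $T\in\mathfrak H_0$. If $T$ is subnormal, then so are its powers, and $\kappa_T\equiv\infty$. Otherwise, Proposition 2 shows that $\kappa_T$ is finite and satisfies (G).

A monomial of degree at most $k$ in $T^{[ah]}$ is a monomial of degree at most $k\|a\|$ in $T^{[h]}$. So condition (1) of order $k$ for $T^{[ah]}$ is a special case of condition (1) of order $k\|a\|$ for $T^{[h]}$. This gives (D).

*Sufficiency.* Any subnormal weighted shift realizes $\kappa\equiv\infty$. Now let $\kappa$ satisfy (D) and (G). Then (2) holds with $\varepsilon=\log C$.

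For each $g\in\mathbb N^d$, take a shift $W^{(g)}$ satisfying (15), and rescale it to a tuple of contractions. Then $T=\bigoplus_gW^{(g)}$ belongs to $\mathfrak H_0$, and
$$\kappa_T(h)=\min_g\kappa_{W^{(g)}}(h)=\kappa(h).\qquad∎$$

### Proof of Theorem B

Enumerate $\mathbb N^d$ as $g^{(1)},g^{(2)},\dots$, and fix $0<\rho_1<\rho_2<\dots<1$. For each $n$, choose $\varepsilon_n>0$ with $e^{40\varepsilon_n}<\rho_{n+1}/\rho_n$. Apply Proposition 3 with $g^{(n)}$ and $\varepsilon_n$.

Positive dilations of the coordinates preserve every space $V(h,k)$, and hence preserve properties 1–3. After dilating and normalizing, we obtain signed measures $\sigma_n$ and polynomials $P_n\in V(g^{(n)},\kappa(g^{(n)})+1)$ such that:

* $\sigma_n$ has properties 1 and 2;
* $\sigma_n$ has compact support in $(\rho_n,\rho_{n+1})\times(0,1]^{d-1}$;
* $\int P_n^2\,d\sigma_n=-1$.

For integers $m_n\ge0$ to be chosen, put
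$$\omega_n=(\rho_n/s_1)^{m_n}\sigma_n,\qquad G_n=(s_1/\rho_n)^{m_n}P_n^2.$$
Then $\int G_n\,d\omega_n=-1$. Each $\omega_n$ still has properties 1 and 2, because these allow negative $u_1$.

As $m_n\to\infty$, the total variation $\|\omega_n\|$ tends to 0. Also $G_n\to0$ uniformly on the supports of $\omega_1,\dots,\omega_{n-1}$. We can therefore choose $m_1,m_2,\dots$ successively so that
$$\|\omega_n\|\le2^{-n},\qquad\Big|\int G_j\,d\omega_n\Big|\le2^{-n},\qquad\Big|\int G_n\,d\omega_j\Big|\le2^{-j}\qquad(j<n).$$

The sum $\sigma=\sum_n\omega_n$ is a finite signed measure on $[0,1]^d$. It inherits properties 1 and 2 for all $u\in\mathbb Z_+^d$. By Lemma 1, $W_\sigma\in\mathfrak H_0$ and $\kappa_{W_\sigma}\ge\kappa$.

On the other hand, for every $n$,
$$\int G_n\,d\sigma\le-1+\sum_{j\ne n}2^{-j}<0.$$
By Lemma 1, $W_\sigma^{[g^{(n)}]}$ is not $(\kappa(g^{(n)})+1)$-hyponormal. Hence $\kappa_{W_\sigma}=\kappa$.

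Finally, suppose $\log(1+\kappa(h))=o(\|h\|)$. For each $\varepsilon>0$ there is $C\ge1$ with
$$\kappa(h)\le Ce^{\varepsilon\|h\|}\le e^{\varepsilon h_1}(Ce^\varepsilon)^{\|h'\|},$$
so the growth hypothesis holds. ∎

### Proof of Corollary C

1. Let $\kappa=k$ on $S$ and $\kappa=k-1$ off $S$. Condition (D) holds because $\lfloor k/2\rfloor\le k-1$. Apply Theorem B.
2. Let $\kappa(\mathbf 1)=0$ and $\kappa(h)=k^{\|h\|}$ otherwise. This function satisfies (D) and (G). Apply (15) with $g=\mathbf 1$.
3. The first assertion follows from the proof of (D). The bounded function $\kappa(h)=\lfloor k/\|h\|\rfloor$ satisfies (D), because $\|ah\|\le\|a\|\|h\|$. Apply Theorem B.
4. This is Proposition 2. ∎
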